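\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CO}{\operatorname{CO}}
\newcommand{\WCO}{\operatorname{WCO}}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\title{A Short Proof of the Classification of Weighted Composition Operators on Paley--Wiener Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Hai, Huy and Tien recently determined the bounded and the compact weighted composition operators
\[
W_{\psi,\varphi}:B_\sigma^p\longrightarrow B_\tau^q,
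\qquad 0<p,q\leq\infty,\quad \sigma,\tau>0,
\]
and showed that two operators with distinct symbols cannot cancel. We give a short proof of these results, including their norm and essential-norm estimates and their description of the connected components.

\smallskip
\noindent
One algebraic identity isolates a summand, an average over circles shows that the symbols are affine, and one explicit test function gives the integrability of the weight. Neither Carleson measures nor randomization is needed. The proof applies to sums of any finite number of operators.
\end{abstract}

\tableofcontents

\section{Introduction}

Let \(\sigma\geq0\) and \(0<p\leq\infty\). An entire function \(f\) belongs to the Paley--Wiener space \(B_\sigma^p\) when its exponential type does not exceed \(\sigma\) and \(\|f\|_p:=\|f\|_{L^p(\R)}\) is finite. An entire weight \(\psi\) and an entire symbol \(\varphi\) define the operator
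\[
W_{\psi,\varphi}f:=\psi\cdot(f\circ\varphi),
\]
and \(C_\varphi:=W_{1,\varphi}\) is the corresponding composition operator.

\smallskip
\noindent
Chac\'on, Chac\'on and Gim\'enez \cite{CCG} found the bounded composition operators on \(B_\pi^2\), and Mukherjee, Jafari and McInroy \cite{MJM} considered weights together with affine symbols. The general problem was solved by Hai, Huy and Tien \cite{HHT}. For \(\psi\not\equiv0\) and nonconstant \(\varphi\), they proved that \(W_{\psi,\varphi}:B_\sigma^p\to B_\tau^q\) is bounded exactly when
\[
\varphi(z)=az+b,\quad a\in\R,\quad 0<\sigma|a|\leq\tau,
\qquad
\psi\in B^r_{\tau-\sigma|a|},
\qquad
\frac1r=\max\Bigl\{\frac1q-\frac1p,0\Bigr\}.
\]
They also settled compactness, proved a no-cancellation theorem for differences, and found the components of the resulting spaces of operators. Their criterion has since been applied in \cite{EMSS}; we know of no other proof of it.

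\smallskip
\noindent
In \cite{HHT}, the affine form of the symbols is obtained from the product theorem for entire functions and Hadamard factorization, once for one operator and again for two. The range \(q<p\) goes through a characterization of Carleson measures and a local \(L^q\)-to-\(L^p\) estimate. Differences require, in addition, a separation estimate for point evaluations, separating packets, Khinchine's inequality, a decoupling lemma, and a case analysis according to the exponents and the slopes.

\smallskip
\noindent
The purpose of this paper is to replace all of these by three short arguments.
\begin{enumerate}
\item Multiplying a test function by a suitable exponential polynomial removes all summands but one. Averaging the resulting inequality over circles shows that every symbol is affine.
\item If \(q<p\), we test on a band-limited majorant of \(|\psi|^{r/p}\). The norm of this majorant is controlled by a power less than one of the norm of its own image, and this gives \(\psi\in L^r\) with the bound of \cite{HHT}.
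\item Once the slopes are known to be real, the factor introduced in (a) is a product of periodic functions and can be divided out. Each summand is then dominated in norm by the sum. This proves the no-cancellation theorem for all exponents and slopes, and for both boundedness and compactness, at the same time.
\end{enumerate}
Beyond elementary function theory, we use only the Plancherel--P\'olya inequality and the Paley--Wiener theorem. No result of \cite{HHT} is assumed.

\smallskip
\noindent
Several ingredients have earlier sources. The averaging in (a) follows Le's argument for Fock spaces \cite[Proposition~2.1]{Le}. For finite sums on Fock spaces, Cho, Choe, Koo and Tien \cite[Lemma~3.1]{CCKT} and Lin, Lu, Yang and Zu \cite[Section~3]{LLYZ} annihilate all summands but one, by differential operators and by polynomial interpolation respectively, and multiply the resulting inequalities. Our step (a) is a version of that scheme with exponential polynomials. Modulated powers of the sinc function, sums of their nonnegative translates, and the outline of our essential-norm and connectedness arguments come from \cite{HHT}. Testing on sums of localized functions when \(q<p\) is a standard device; see Luecking \cite{Luecking}. What we add are the estimate in (b) and the domination in (c), which make the intermediate theory unnecessary. The no-cancellation theorem for three or more summands appears to be new on Paley--Wiener spaces.

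\smallskip
\noindent
Section~\ref{sec:tools} contains the elementary estimates. Section~\ref{sec:wco} proves the classification and the norm estimates \cite[Proposition~3.1 and Theorems~3.5, 3.6, 3.7, 3.9]{HHT}. Section~\ref{sec:sums} treats differences and finite sums \cite[Theorems~4.2, 4.3, 4.7]{HHT}, and Section~\ref{sec:topology} treats components \cite[Theorems~5.3, 5.7]{HHT}. The Carleson measure theorems of \cite{HHT} and its sharper norm formulas for unweighted operators are not needed and are not reproved.

\bigskip
\noindent
\textbf{Notation.}
From now on \(\sigma,\tau>0\) and \(0<p,q\leq\infty\). With \(1/\infty=0\), put
\[
s:=\max\{p,q\},\qquad \frac1r:=\frac1q-\frac1s,
\qquad
\Phi_{\sigma,p}(t):=\frac{e^{\sigma t}}{(t+1/\sigma)^{1/p}}\quad(t\geq0).
\]
Thus \(r<\infty\) exactly when \(q<p\). Constants implied by \(\lesssim\), \(\gtrsim\) and \(\simeq\) depend only on the exponents. A constant \(C\) may depend on all fixed data, but not on the test function or the point. The disc with center \(z\) and radius \(\rho\) is \(D(z,\rho)\), and it carries area measure. Operators act from \(B_\sigma^p\) to \(B_\tau^q\) unless other spaces are named.

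\section{Analytic tools}
\label{sec:tools}

\subsection{Basic estimates}

We quote two classical results. The Plancherel--P\'olya inequality, which for \(p=\infty\) is a Phragm\'en--Lindel\"of estimate, states that
\begin{equation}\label{eq:PP}
\|f(\cdot+iy)\|_p\leq e^{\sigma|y|}\|f\|_p,
\qquad f\in B_\sigma^p,\quad y\in\R,\quad 0<p\leq\infty;
\end{equation}
see \cite[Theorems~6.2.4 and~6.7.1]{Boas}. The Paley--Wiener theorem states that the Fourier transform of a function in \(B_\sigma^2\) vanishes almost everywhere outside \([-\sigma,\sigma]\); see \cite[Theorem~6.8.1]{Boas}. We also use the sub-mean value inequality for entire functions,
\begin{equation}\label{eq:submean}
|f(w)|\leq(\pi\rho^2)^{-1/p}\|f\|_{L^p(D(w,\rho))}.
\end{equation}
The following consequences are standard.

\begin{lemma}[Pointwise and local estimates]\label{lem:basic}
Let \(f\in B_\sigma^p\).
\begin{enumerate}
\item For \(w\in\C\), we have \(|f(w)|\lesssim\Phi_{\sigma,p}(|\im w|)\|f\|_p\leq\sigma^{1/p}e^{\sigma|\im w|}\|f\|_p\).
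\item For \(p\leq t\leq\infty\), we have \(\|f\|_t\lesssim\sigma^{1/p-1/t}\|f\|_p\).
\item If \(p<\infty\) and \(I_k\subset\R\) are compact intervals of length at least \(1/\sigma\) with disjoint interiors, then \(\sum_k\max_{I_k}|f|^p\lesssim\sigma\|f\|_p^p\).
\item The function \(x\mapsto\|f\|_{L^p(D(x,\rho))}\) has \(L^p(\R)\)-norm at most \((\pi\rho^2)^{1/p}e^{\sigma\rho}\|f\|_p\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), assume by symmetry that \(\im w\geq0\). Put \(\rho:=\im w+1/\sigma\) and \(g(z):=e^{i\sigma z}f(z)\). By \eqref{eq:PP}, \(\|g(\cdot+iy)\|_p\leq e^2\|f\|_p\) for \(y\geq-1/\sigma\). Hence \(\|g\|_{L^p(D(w,\rho))}\lesssim\rho^{1/p}\|f\|_p\), and \eqref{eq:submean} gives \(|g(w)|\lesssim\rho^{-1/p}\|f\|_p\), as required.

Part (b) follows from (a) and \(\|f\|_t\leq\|f\|_p^{p/t}\|f\|_\infty^{1-p/t}\). For (c), apply \eqref{eq:submean} with radius \(1/\sigma\) at a maximum point in each \(I_k\). These discs lie in \(|\im z|\leq1/\sigma\) and cover no point more than four times, so we may sum and use \eqref{eq:PP}. Part (d) is Fubini's theorem together with \eqref{eq:PP}.
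\end{proof}

\noindent
By (a), norm convergence implies locally uniform convergence. By (a), Montel's theorem and Fatou's lemma, the unit ball of \(B_\sigma^p\) is compact for locally uniform convergence. Letting \(\sigma\to0\) in \eqref{eq:PP} and using Liouville's theorem gives \(B_0^\infty=\C\). Together with (b), this gives \(B_0^t=\{0\}\) for \(t<\infty\).

\subsection{Packets}

Let \(m\) be the least integer greater than \(1+1/p+1/q\), and set
\[
h(z):=\left(\frac{\sin(z/2m)}{z/2m}\right)^{2m}.
\]
This function has type \(1\). It satisfies \(0\leq h\leq1\) on \(\R\) and \(h\gtrsim1\) on \([-1,1]\), and
\[
h(iy)\geq1,\qquad |h(x+iy)|\lesssim e^{|y|}(1+|x|)^{-2m},\qquad x,y\in\R.
\]
For \(w\in\C\) and \(0<\varepsilon\leq\lambda\), define
\[
F_w^{\lambda,\varepsilon}(z):=e^{\mp i(\lambda-\varepsilon)z}\,h\bigl(\varepsilon(z-\re w)\bigr),
\]
with the upper sign when \(\im w\geq0\). Then
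\begin{equation}\label{eq:packet}
F_w^{\lambda,\varepsilon}\in B_\lambda^p,\qquad
\|F_w^{\lambda,\varepsilon}\|_p=\varepsilon^{-1/p}\|h\|_p,\qquad
|F_w^{\lambda,\varepsilon}(w)|\geq e^{(\lambda-\varepsilon)|\im w|}.
\end{equation}
Take \(\lambda=\sigma\) and \(\varepsilon=(|\im w|+1/\sigma)^{-1}\), and divide by the norm. We obtain \(G_w\in B_\sigma^p\) with
\begin{equation}\label{eq:peak}
\|G_w\|_p=1,\qquad |G_w(w)|\gtrsim\Phi_{\sigma,p}(|\im w|).
\end{equation}
Moreover, \(G_w(z)\to0\) when \(|\re(z-w)|\to\infty\) with \(\im z\) and \(\im w\) fixed.

\smallskip
\noindent
Finally, if \(p<\infty\) and \((c_k)_{k\in\Z}\) is nonnegative and finitely supported, then
\begin{equation}\label{eq:synthesis}
\Bigl\|\sum_kc_kh(\cdot-k)\Bigr\|_p^p\lesssim\sum_kc_k^p.
\end{equation}
Indeed, \(\sum_kh(x-k)^{1/2}\lesssim1\) on \(\R\). The \(p\)-th power of the sum at \(x\) is therefore \(\lesssim\max_kc_k^ph(x-k)^{p/2}\leq\sum_kc_k^ph(x-k)^{p/2}\), and \(h^{p/2}\) is integrable.

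\subsection{Division by periodic factors}

\begin{lemma}[Division]\label{lem:division}
Let \(\Pi\not\equiv0\) be a finite product of functions \(1-e^{i(\alpha z+\beta)}\) with \(\alpha\in\R\) and \(\beta\in\C\), and let \(0<t\leq\infty\). There is \(C\) such that
\[
|g(z)|\leq C\,\|\Pi g\|_{L^t(D(z,1))}
\]
for all entire \(g\) and all \(z\in\C\).
\end{lemma}

\begin{proof}
Let \(E\) be one of the factors. If \(\alpha=0\), it is a nonzero constant. Otherwise the negative part of \(\log|E|\) is locally integrable, periodic in \(\re z\), and bounded outside a horizontal strip. Hence the mean of \(\log|\Pi|\) over \(D(z,1)\) is bounded below, uniformly in \(z\). Since \(\log|g|\) is subharmonic,
\[
\log|g(z)|\leq C+\frac1\pi\int_{D(z,1)}\log|\Pi g|\,dA.
\]
The inequality between the geometric and arithmetic means finishes the proof.
\end{proof}

\section{Weighted composition operators}
\label{sec:wco}

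\subsection{Structural reduction}

We carry out the reduction for finite sums, so that it need not be repeated later. Let
\begin{equation}\label{eq:L}
L:=\sum_{j=1}^nW_j,\qquad W_j:=W_{\psi_j,\varphi_j},
\qquad \psi_j\not\equiv0,\qquad \varphi_j\not\equiv\varphi_l\quad(j\neq l),
\end{equation}
where all weights and symbols are entire. Put
\[
e_k(w):=e^{ik\varepsilon w},\qquad
\Pi_j:=\prod_{l\neq j}\bigl(1-e^{i\varepsilon(\varphi_j-\varphi_l)}\bigr),\qquad
U:=\sum_{l=1}^n|\im\varphi_l|.
\]
Here \(\varepsilon>0\) is any number so small that \(n(n+1)\varepsilon\leq\sigma/2\) and no \(\Pi_j\) vanishes identically. The second condition holds for all small \(\varepsilon\), because a factor vanishes identically only if \(\varphi_j-\varphi_l\) is a constant in \((2\pi/\varepsilon)\Z\setminus\{0\}\).

\smallskip
\noindent
Fix \(z\in\C\), an index \(j\), and an entire function \(f\). The function
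\[
\widetilde f(w):=f(w)\prod_{l\neq j}\bigl(1-e^{i\varepsilon(w-\varphi_l(z))}\bigr)
\]
vanishes at \(\varphi_l(z)\) for every \(l\neq j\), so \(L\widetilde f(z)=\Pi_j(z)W_jf(z)\). Expanding the product writes \(\widetilde f\) as a linear combination of \(e_0f,\dots,e_{n-1}f\), with coefficients whose moduli sum to at most \(2^ne^{\varepsilon U(z)}\). Hence
\begin{equation}\label{eq:isolate}
|\Pi_j(z)\,W_jf(z)|\leq2^ne^{\varepsilon U(z)}\max_{0\leq k<n}|L(e_kf)(z)|.
\end{equation}
For a single operator, \(\Pi_1=1\) and \eqref{eq:isolate} is trivial.

\begin{proposition}[Structural reduction]\label{prop:structure}
If the operator \(L\) in \eqref{eq:L} is bounded, then for every \(j\),
\[
\varphi_j(z)=a_jz+b_j,\qquad a_j\in\R,\qquad\sigma|a_j|\leq\tau,\qquad
\psi_j\in B^\infty_{\tau-\sigma|a_j|}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. A growth estimate.}
Apply \eqref{eq:isolate} to \(f=F^{\lambda,\varepsilon}_{\varphi_j(z)}\) with \(\lambda=\sigma-(n-1)\varepsilon\). By \eqref{eq:packet}, the functions \(e_kf\) lie in \(B_\sigma^p\) and their norms do not depend on \(z\). Thus \(|L(e_kf)(z)|\leq Ce^{\tau|\im z|}\) by Lemma~\ref{lem:basic}(a). Since \(|f(\varphi_j(z))|\geq e^{(\sigma-n\varepsilon)|\im\varphi_j(z)|}\), we get
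\begin{equation}\label{eq:growth}
|\psi_j(z)\Pi_j(z)|\leq C\exp\bigl(\tau|\im z|-\sigma|\im\varphi_j(z)|+(n+1)\varepsilon U(z)\bigr).
\end{equation}
Multiplying over \(j\), we see that the entire function \(\Psi:=\prod_j\psi_j\Pi_j\not\equiv0\) satisfies
\begin{equation}\label{eq:product}
\log|\Psi(z)|+\tfrac\sigma2U(z)\leq C+n\tau|\im z|.
\end{equation}

\smallskip
\noindent
\emph{Step 2. The symbols.}
The mean of \(\log|\Psi|\) over \(|z|=R\) is finite and nondecreasing in \(R\). So \eqref{eq:product} gives \(\int_0^{2\pi}U(Re^{i\theta})\,d\theta\leq CR\) for \(R\geq1\). For \(k\geq1\),
\[
\frac{|\varphi_j^{(k)}(0)|}{k!}R^k
=\frac1\pi\left|\int_0^{2\pi}\im\varphi_j(Re^{i\theta})\,e^{-ik\theta}\,d\theta\right|\leq CR.
\]
Letting \(R\to\infty\) shows that \(\varphi_j(z)=a_jz+b_j\).

If some \(a_j\) were not real, \eqref{eq:product} would make \(\Psi\) a function of exponential type that decays exponentially on \(\R\). Its Fourier transform would be real-analytic and, by the Paley--Wiener theorem, compactly supported. This is impossible, because \(\Psi\not\equiv0\).

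\smallskip
\noindent
\emph{Step 3. The weights.}
Now \(|\im\varphi_l(z)|=|a_l||\im z|+O(1)\), and Lemma~\ref{lem:division} applies to \(\Pi_j\). With \(t=\infty\), it turns \eqref{eq:growth} into
\[
|\psi_j(z)|\leq C_\varepsilon e^{\kappa_\varepsilon|\im z|},
\qquad
\kappa_\varepsilon:=\tau-\sigma|a_j|+(n+1)\varepsilon\sum_l|a_l|,
\]
for all small \(\varepsilon\). If \(\kappa_\varepsilon<0\), Liouville's theorem gives \(\psi_j\equiv0\), which is excluded. Letting \(\varepsilon\to0\) proves the remaining assertions.
\end{proof}

\subsection{Boundedness and compactness}

For \(\varphi(z)=az+b\) with \(a\in\R\setminus\{0\}\), put
\[
\Gamma:=|a|^{-1/s}\sigma^{1/p-1/s}e^{\sigma|\im b|},
\qquad
M:=\sup_{z\in\C}|\psi(z)|\frac{\Phi_{\sigma,p}(|\im\varphi(z)|)}{\Phi_{\tau,q}(|\im z|)}.
\]

\begin{theorem}[Classification]\label{thm:main}
Let \(\psi\not\equiv0\) and \(\varphi\) be entire, and let \(W:=W_{\psi,\varphi}\).
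\begin{enumerate}
\item If \(\varphi\equiv b\), then \(W\) is bounded if and only if \(\psi\in B_\tau^q\). It then has rank one, and \(\|W\|\simeq\|\psi\|_q\Phi_{\sigma,p}(|\im b|)\).
\item If \(\varphi\) is nonconstant, then \(W\) is bounded if and only if
\[
\varphi(z)=az+b,\qquad a\in\R,\quad b\in\C,\quad0<\sigma|a|\leq\tau,\qquad\psi\in B^r_{\tau-\sigma|a|}.
\]
\item Let \(W\) be bounded, with nonconstant symbol. If \(q<p\), then \(W\) is compact. If \(p\leq q\), then \(W\) is compact if and only if \(\psi(x)\to0\) as \(|x|\to\infty\) in \(\R\). In both ranges, compactness forces \(\sigma|a|<\tau\).
\end{enumerate}
Moreover, the bounded operators in \textnormal{(b)} satisfy
\begin{equation}\label{eq:norm}
M\lesssim\|W\|\lesssim\Gamma\|\psi\|_r.
\end{equation}
The upper bound has constant \(1\) if \(q\leq p\), and it is an equality if \(p=q=\infty\). If \(q<p\), then also
\begin{equation}\label{eq:lower}
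\|\psi\|_r\lesssim(\tau/\sigma)^{1/p}e^{\sigma|\im b|}\|W\|.
\end{equation}
\end{theorem}

\begin{proof}
Part (a) follows from \(Wf=f(b)\psi\), Lemma~\ref{lem:basic}(a) and \eqref{eq:peak}. Assume that \(\varphi\) is nonconstant.

\smallskip
\noindent
\emph{Sufficiency in \textnormal{(b)}.}
For \(f\in B_\sigma^p\), the type of \(Wf\) is at most \((\tau-\sigma|a|)+\sigma|a|=\tau\). H\"older's inequality, \eqref{eq:PP} and Lemma~\ref{lem:basic}(b) give
\begin{equation}\label{eq:holder}
\|Wf\|_q\leq\|\psi\|_r\|f\circ\varphi\|_s
\leq\|\psi\|_r|a|^{-1/s}e^{\sigma|\im b|}\|f\|_s
\lesssim\Gamma\|\psi\|_r\|f\|_p.
\end{equation}
The last step is an equality if \(s=p\). If \(p=q=\infty\), one of the functions \(e^{\pm i\sigma z}\) gives equality throughout.

\smallskip
\noindent
\emph{Necessity in \textnormal{(b)}.}
By \eqref{eq:peak} and Lemma~\ref{lem:basic}(a),
\begin{equation}\label{eq:test}
|\psi(z)|\Phi_{\sigma,p}(|\im\varphi(z)|)\lesssim|WG_{\varphi(z)}(z)|
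\lesssim\Phi_{\tau,q}(|\im z|)\|WG_{\varphi(z)}\|_q,
\end{equation}
so \(M\lesssim\|W\|\). In view of Proposition~\ref{prop:structure} with \(n=1\), it remains only to prove \eqref{eq:lower} for \(q<p\). If \(p=\infty\), it follows from \(W1=\psi\). Let \(q<p<\infty\). The intervals
\[
I_k:=\bigl\{x\in\R:|\sigma(ax+\re b)-k|\leq\tfrac12\bigr\},\qquad k\in\Z,
\]
cover \(\R\), have disjoint interiors, and have length \(1/(\sigma|a|)\geq1/\tau\). Put \(\mu_k:=\max_{I_k}|\psi|>0\), fix \(N\), and set
\[
f(z):=\sum_{|k|\leq N}\mu_k^{r/p}\,h\bigl(\sigma(z-i\im b)-k\bigr),
\qquad
A:=\|Wf\|_q\in(0,\infty).
\]
For real \(x\), all terms of \(f(\varphi(x))\) are nonnegative. Hence \(f(\varphi(x))\gtrsim|\psi(x)|^{r/p}\) on \(E_N:=\bigcup_{|k|\leq N}I_k\). Since \(q(1+r/p)=r\), this says that
\[
|\psi|^r\lesssim|Wf|^q\qquad\text{on }E_N.
\]
We use this inequality twice. Integrating it gives \(\|\psi\|_{L^r(E_N)}\lesssim A^{q/r}\). Taking its maximum on each \(I_k\) and applying Lemma~\ref{lem:basic}(c) to \(Wf\in B_\tau^q\) gives \(\sum_{|k|\leq N}\mu_k^r\lesssim\tau A^q\). Therefore, by \eqref{eq:PP} and \eqref{eq:synthesis},
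\[
A\leq\|W\|\,\|f\|_p
\lesssim\|W\|e^{\sigma|\im b|}\Bigl(\frac1\sigma\sum_{|k|\leq N}\mu_k^r\Bigr)^{1/p}
\lesssim\|W\|e^{\sigma|\im b|}(\tau/\sigma)^{1/p}A^{q/p}.
\]
Divide by \(A^{q/p}\), note that \(1-q/p=q/r\), and let \(N\to\infty\). This proves \eqref{eq:lower}.

\smallskip
\noindent
\emph{Compactness.}
Put \(\ell(\psi):=\lim_{R\to\infty}\|\psi\|_{L^r(\{|x|>R\})}\). This is \(0\) if \(q<p\), and it is \(\limsup_{|x|\to\infty}|\psi(x)|\) if \(p\leq q\). Suppose that \(\|f_k\|_p\lesssim1\) and \(f_k\to0\) locally uniformly. Then \(Wf_k\to0\) uniformly on \([-R,R]\), and \eqref{eq:holder} can be applied on the complement. Thus
\begin{equation}\label{eq:tail}
\limsup_{k\to\infty}\|Wf_k\|_q\lesssim\Gamma\,\ell(\psi).
\end{equation}
The unit ball of \(B_\sigma^p\) is compact for locally uniform convergence, so \(\ell(\psi)=0\) implies that \(W\) is compact.

Conversely, let \(W\) be compact. As \(|x|\to\infty\) in \(\R\), the functions \(WG_{\varphi(x)}\) tend to zero pointwise and stay in a compact subset of \(B_\tau^q\). They therefore tend to zero in norm, and \eqref{eq:test} gives \(\psi(x)\to0\). Finally, \(\sigma|a|=\tau\) would make \(\psi\) a nonzero constant, which is then impossible.
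\end{proof}

\subsection{Essential norms}

Let \(\|W\|_e\) be the infimum of \(\|W-K\|\) over all compact \(K:B_\sigma^p\to B_\tau^q\).

\begin{theorem}[Essential norm]\label{thm:essential}
If \(p\leq q\) and \(W=W_{\psi,az+b}\) is bounded, with \(a\in\R\setminus\{0\}\), then
\[
\tau^{-1/q}\Phi_{\sigma,p}(|\im b|)\,\ell(\psi)\lesssim\|W\|_e\lesssim\Gamma\,\ell(\psi).
\]
\end{theorem}

\begin{proof}
\emph{Lower estimate.}
Let \(K\) be compact. Choose real \(x_k\) with \(|x_k|\to\infty\) and \(|\psi(x_k)|\to\ell(\psi)\), and put \(f_k:=G_{ax_k+b}\). Passing to a subsequence, assume that \((Kf_k)\) converges. By Lemma~\ref{lem:basic}(a),
\[
|W(f_k-f_l)(x_k)|\lesssim\tau^{1/q}\bigl(\|W-K\|+\|Kf_k-Kf_l\|_q\bigr).
\]
Let \(l\to\infty\), so that \(Wf_l(x_k)\to0\). Then let \(k\to\infty\) and use \eqref{eq:peak}.

\smallskip
\noindent
\emph{Upper estimate.}
For \(k\geq2\), put \(R_kf(z):=h(\sigma z/k)f((1-1/k)z)\). By Theorem~\ref{thm:main}, \(R_k\) is compact on \(B_\sigma^p\), with norm at most \(2^{1/p}\). Choose unit vectors \(g_k\in B_\sigma^p\) such that \(f_k:=g_k-R_kg_k\) satisfies \(\|Wf_k\|_q\geq\|W\|_e-1/k\). The unit ball is locally bounded and equicontinuous, so \(f_k\to0\) locally uniformly. Now apply \eqref{eq:tail}.
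\end{proof}

\section{Differences and finite sums}
\label{sec:sums}

Any finite sum of weighted composition operators is either zero or takes the form \eqref{eq:L} after terms with equal symbols are combined and zero terms are discarded. The next theorem therefore covers all differences \(W_{\psi,\varphi}-W_{\vartheta,\phi}\).

\begin{theorem}[No cancellation]\label{thm:sums}
The operator \(L\) in \eqref{eq:L} is bounded if and only if every \(W_j\) is bounded, and it is compact if and only if every \(W_j\) is compact. In particular, if \(q<p\), every bounded \(L\) is compact.
\end{theorem}

\begin{proof}
Only necessity needs proof. Let \(L\) be bounded, and fix \(j\) and a small \(\varepsilon\) as in Section~\ref{sec:wco}. By Proposition~\ref{prop:structure} the slopes are real, so \(U\) is bounded on \(|\im z|\leq1\). If \(f\in B^p_{\sigma/2}\), then \(e_kf\in B_\sigma^p\) for \(0\leq k<n\). Lemma~\ref{lem:division} with \(t=q\) and \eqref{eq:isolate} give
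\[
|W_jf(x)|\leq C\sum_{k=0}^{n-1}\|L(e_kf)\|_{L^q(D(x,1))},\qquad x\in\R.
\]
Taking \(L^q(\R)\)-norms and using Lemma~\ref{lem:basic}(d), we obtain
\begin{equation}\label{eq:domination}
\|W_jf\|_q\leq C\sum_{k=0}^{n-1}\|L(e_kf)\|_q,\qquad f\in B^p_{\sigma/2}.
\end{equation}
Also, \(W_jf\) has type at most \(\tau\) by Proposition~\ref{prop:structure}. Hence \(W_j:B^p_{\sigma/2}\to B_\tau^q\) is bounded. If \(L\) is compact, so is this operator. Indeed, a bounded sequence has a subsequence \((f_\nu)\) along which each \(L(e_kf_\nu)\) converges, and then \((W_jf_\nu)\) is Cauchy by \eqref{eq:domination}.

Apply Theorem~\ref{thm:main} with \(\sigma/2\) in place of \(\sigma\). If \(a_j=0\), it gives \(\psi_j\in B_\tau^q\). If \(a_j\neq0\), it gives \(\psi_j\in L^r(\R)\), and also \(\ell(\psi_j)=0\) when \(L\) is compact. Proposition~\ref{prop:structure} has already shown that \(\sigma|a_j|\leq\tau\) and that \(\psi_j\) has type at most \(\tau-\sigma|a_j|\). These are the conditions of Theorem~\ref{thm:main} on the whole space \(B_\sigma^p\).
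\end{proof}

\section{Topological structure}
\label{sec:topology}

Let \(\WCO\) be the set of nonzero bounded weighted composition operators from \(B_\sigma^p\) to \(B_\tau^q\), with the topology of the operator (quasi-)norm. Let \(\CO\) be the subset of composition operators. An operator \(W\in\WCO\) determines its symbol: if \(\psi(z_0)\neq0\) and \(f=G_{\varphi(z_0)}\), then \(zf\in B_\sigma^p\) and \(\varphi=W(zf)/Wf\). In particular, its slope \(a\) is well defined.

\smallskip
\noindent
Write \(\CO_a\) for the members of \(\CO\) with slope \(a\). Write \(\WCO_0\) for the members of \(\WCO\) with \(\sigma|a|<\tau\), and \(\WCO_\pm\) for those with \(\sigma a=\pm\tau\).

\begin{theorem}[Components]\label{thm:components}
\leavevmode
\begin{enumerate}
\item If \(q<p\), then \(\CO\) is empty and \(\WCO=\WCO_0\) is path connected.
\item If \(p\leq q\), the components of \(\CO\) are the sets \(\CO_a=\{C_{az+b}:b\in\C\}\), where \(a\in\R\), \(\sigma|a|\leq\tau\), and \(a=0\) is allowed only for \(q=\infty\). The components of \(\WCO\) are \(\WCO_0\), \(\WCO_+\) and \(\WCO_-\). All of them are path connected.
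\end{enumerate}
In neither case does \(\WCO\) have isolated points.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} identifies the sets involved. It also shows that, for \(p\leq q\),
\[
\WCO_\pm=\{c\,C_{\pm\tau z/\sigma+b}:c\in\C\setminus\{0\},\ b\in\C\}.
\]
The last assertion follows by considering scalar multiples.

\smallskip
\noindent
\emph{Step 1. Separation.}
Let \(W=cC_\varphi\in\WCO\), with \(\varphi(z)=az+b\), and let \(V=W_{\vartheta,\phi}\in\WCO\) have a different slope. The weight \(\vartheta\) is bounded on \(\R\) and \(|\re(\phi(x)-\varphi(x))|\to\infty\), so \(VG_{\varphi(x)}(x)\to0\) as \(|x|\to\infty\). Evaluating \((W-V)G_{\varphi(x)}\) at \(x\) therefore gives \(|c|\Phi_{\sigma,p}(|\im b|)\lesssim\tau^{1/q}\|W-V\|\). By Lemma~\ref{lem:basic}(a),
\begin{equation}\label{eq:separation}
\|Wf\|_\infty\lesssim\tau^{1/q}\|W-V\|\,\|f\|_p,\qquad f\in B_\sigma^p.
\end{equation}
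Fixing \(W\) in \eqref{eq:separation} shows that each \(\CO_a\) is open in \(\CO\), and that \(\WCO_\pm\) is open in \(\WCO\). If members of \(\WCO_\pm\) converged to some \(V\) of a different slope, \eqref{eq:separation} would give \(V=0\). So \(\WCO_\pm\) is also closed. It remains to prove path connectedness.

\smallskip
\noindent
\emph{Step 2. Fixed slopes.}
Let \(S_tf:=f(\cdot+t)\), where \(t\in\C\) and \(|t|\leq1\). Cauchy's estimate and \eqref{eq:submean} give \(|f(x+t)-f(x)|\leq C|t|\,\|f\|_{L^p(D(x,3))}\). By Lemma~\ref{lem:basic}(d), \(\|S_t-I\|\leq C|t|\) on \(B_\sigma^p\). Since \(C_{\varphi+t}=C_\varphi S_t\), the operator \(cC_{az+b}\) depends continuously on \((c,b)\). Thus \(\CO_a\) and \(\WCO_\pm\) are path connected.

\smallskip
\noindent
\emph{Step 3. The set \(\WCO_0\).}
The bounded operators with a given symbol form a complex vector space, and the nonzero vectors of such a space form a path connected set. It therefore suffices, given symbols \(\varphi_0,\varphi_1\) with real slopes \(a_0,a_1\) and \(\delta:=\tau-\sigma\max\{|a_0|,|a_1|\}>0\), to join them using one particular weight. Put \(\psi(z):=h(\delta z)\) and \(\varphi_t:=(1-t)\varphi_0+t\varphi_1\). By Theorem~\ref{thm:main}, \(W_{\psi,\varphi_t}\in\WCO_0\) for \(0\leq t\leq1\). The lines \(\varphi_t(\R)\) lie in one horizontal strip, on which \(|f'|\leq C\|f\|_p\) by Lemma~\ref{lem:basic}(a) and Cauchy's estimate. Hence
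\[
\|W_{\psi,\varphi_t}-W_{\psi,\varphi_u}\|\leq C|t-u|\,\bigl\|(1+|x|)\psi(x)\bigr\|_q .
\]
The last norm is finite by the choice of \(m\), so the path is continuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boas}
R.~P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{CCG}
G.~A. Chac\'on, G.~R. Chac\'on and J.~Gim\'enez, \emph{Composition operators on spaces of entire functions}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2205--2218.

\bibitem{CCKT}
H.~R. Cho, B.~R. Choe, H.~Koo and P.~T. Tien, \emph{The rigidity phenomenon for weighted composition operators on the Fock spaces}, arXiv:2611.26206 (2026).

\bibitem{EMSS}
B.-H. Eidt, J.~Manzur, C.~F. Santos and O.~R. Severiano, \emph{Cyclic and Hilbert--Schmidt weighted composition operators on Paley--Wiener spaces}, arXiv:2612.19951 (2026).

\bibitem{HHT}
P.~V. Hai, V.~N. Huy and P.~T. Tien, \emph{Analytic tools and weighted composition operators on Paley--Wiener spaces}, arXiv:2611.21261 (2026).

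\bibitem{Le}
T.~Le, \emph{Normal and isometric weighted composition operators on the Fock space}, Bull. Lond. Math. Soc. \textbf{46} (2014), 847--856.

\bibitem{LLYZ}
Z.~Lin, Y.~Lu, R.~Yang and C.~Zu, \emph{Finite sums of weighted composition operators on the Fock space}, arXiv:2611.19948 (2026).

\bibitem{Luecking}
D.~H. Luecking, \emph{Embedding theorems for spaces of analytic functions via Khinchine's inequality}, Michigan Math. J. \textbf{40} (1993), 333--358.

\bibitem{MJM}
S.~Mukherjee, F.~Jafari and J.~E. McInroy, \emph{On the range of composition operators on spaces of entire functions}, arXiv:1006.2793 (2010).

\end{thebibliography}

\end{document}
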